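\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Blow-up for thermoelastic plates]
{Finite time blow-up of smooth solutions to a quasilinear thermoelastic plate system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 74F05, 35B44; Secondary: 35K59, 35C06, 34M60.}
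\keywords{Quasilinear thermoelastic plates, large data, blow-up,
self-similar solutions, Stokes constants.}

\begin{document}

\begin{abstract}
Smooth solutions of the quasilinear thermoelastic plate equations on a bounded
domain in $\mR^n$ can break down in finite time, although the system is parabolic
and dissipates a convex energy. We prove this in every dimension $n\ge1$ for one
monotone polynomial material law, and in all sufficiently large dimensions for
the cubic law of the original model.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the fate of large smooth solutions to a quasilinear
model of a thermoelastic plate. Heat conduction gives this model a parabolic
character, so that solutions are smoothed instantly and small solutions decay.
The basic question is whether it also keeps large solutions regular. We show that
in general it does not.

Throughout, $\Omega\subset\mR^n$ is a bounded domain with $C^\infty$ boundary and
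$a>0$. The displacement $W$ and the temperature $\Theta$ satisfy
\begin{align}
\label{plate}
&\left\{\begin{array}{r}
W_{tt}+\Delta^2W-\Delta\Theta+a\Delta(\phi(\Delta W))=0\\
\Theta_t-\Delta\Theta+\Delta W_t=0
\end{array}\right\}\quad\text{in }\Omega\times(0,T),\\
\label{bc}
&\ W=\Delta W=\Theta=0\quad\text{on }\partial\Omega\times(0,T).
\end{align}
The original model has $\phi(s)=s^3$. All laws considered below satisfy

\medskip
\noindent\textbf{Assumption 1}: $\phi\in C^\infty(\mR)$,
$\phi(0)=\phi'(0)=\phi''(0)=0$ and $\phi'\ge0$.
\medskip

\noindent With $\sigma(s):=s+a\phi(s)$, smooth solutions obey the energy identity
\[
\frac{d}{dt}\int_\Omega\Big(\frac12W_t^2+\frac12\Theta^2
+\int_0^{\Delta W}\sigma(s)\,ds\Big)dx=-\int_\Omega|\nabla\Theta|^2dx .
\]

For the cubic law and $n\le3$, Lasiecka, Maad and Sasane \cite{LMS} constructed
global weak solutions of finite energy. Lasiecka and Wilke \cite{LW} treated all
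$n$ and a class of laws containing those of Assumption 1. They obtained unique
strong solutions, which are global if the data are small and exist for a short
time otherwise. They also pointed out the resulting gap: for large data one has
either uniqueness or global existence. The later global results for plates with
rotational inertia \cite{LPW} and for the Cauchy problem \cite{RU} again need
small data. Our theorems show that, in the generality of \cite{LW}, the gap cannot
be closed by continuing the strong solution.

\section{Main Results}

\subsection{Notation}
A \emph{smooth solution} is a pair
$(W,\Theta)\in[C^\infty(\overline\Omega\times[0,T))]^2$ satisfying
\eqref{plate}--\eqref{bc}. In particular its initial data are smooth and
compatible to all orders. Let $\Gamma\subset\Omega$ be compact and nonempty, and
let $T<\infty$. We say that the solution \emph{blows up on $\Gamma$} if there are
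constants $c_1\neq0$, $c_2\in\mR$ and $C>0$ such that, with
$\varrho^2=\operatorname{dist}(x,\Gamma)^2+T-t$,
\begin{equation}\label{blow}
\begin{gathered}
|\Delta W|+|W_t-c_1\log\varrho^2|+|\Theta-c_2\log\varrho^2|\le C
\quad\text{in }\Omega\times[0,T),\\
C^{-1}\le\sqrt{T-t}\;|\nabla\Delta W(t)|_{L_\infty(\Omega)}\le C
\quad\text{for }0\le t<T.
\end{gathered}
\end{equation}
Thus the velocity $W_t$ becomes infinite exactly on $\Gamma$.

\subsection{Formulation of the results}
The first result covers all dimensions, including beams ($n=1$) and plates ($n=2$).

\begin{theorem}\label{th:1}
For each $a>0$ there is an odd polynomial $\phi(s)=s^3+O(s^5)$, with
$\phi'(s)\ge3s^2$ on $\mR$, which has the following property. For every $n\ge1$,
every ball $\Omega\subset\mR^n$ and every concentric sphere $\Gamma\subset\Omega$
of positive radius, problem \eqref{plate}--\eqref{bc} has a smooth solution that
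blows up on $\Gamma$.
\end{theorem}

The second result concerns the original model.

\begin{theorem}\label{th:2}
There is $n_0$ such that the following holds for $n\ge n_0$, $a>0$ and
$\phi(s)=s^3$. For every smooth bounded domain $\Omega\subset\mR^n$ and every
$x_0\in\Omega$, problem \eqref{plate}--\eqref{bc} has a smooth solution that blows
up on $\{x_0\}$.
\end{theorem}

The phase spaces $X_{p,\mu}$ used in \cite{LW} for $(\Delta W,W_t,\Theta)$ embed
into $[L_\infty(\Omega)]^3$, and strong solutions are unique. Hence we obtain

\begin{corollary}
In \cite[Theorem 2.1]{LW}, neither the smallness of the data in assertion (1) nor
the smallness of $T$ in assertion (2) can be removed, in any dimension. For
$n\ge n_0$ they cannot be removed even if $\phi(s)=s^3$.
\end{corollary}

\begin{remark}
The proofs give no numerical value for $n_0$ or for the degree of $\phi$, and we
do not claim that the singularities are stable. Whether the exactly cubic law
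allows blow-up in low dimensions, in particular for $n=2$, remains open.
\end{remark}

\subsection{Comments}
\begin{enumerate}
\item There is no external force or heat source. Since $\Delta W$ stays bounded,
the system is uniformly parabolic, in the sense of Petrovskii, up to the time $T$.
The mechanism therefore differs from shock formation in second order
thermoelasticity \cite{DH}.

\item Singularities for specially constructed parabolic systems were found by
Star\'a and John \cite{SJ} for $n\ge3$ and by Mooney \cite{Mo} for $n=2$. From this
line of work we take the idea, used in Section 4, of choosing the solution first
and the coefficients afterwards. Here only one monotone function of one variable
is free, and in Theorem \ref{th:2} nothing is.

\item Our singular solutions are self-similar up to a symmetry, namely the
addition of constants to $W_t$ and $\Theta$. Phase rotation plays this role for
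the complex Ginzburg--Landau equation \cite{PS,DF}. The passage to bounded domains
uses the familiar reduction to finitely many unstable directions, cf.\ \cite{BK}.

\item For large $n$ the obstruction to a self-similar solution is exponentially
small. Following Kruskal and Segur \cite{KS}, we detect it near a complex turning
point. We then prove that the relevant Stokes constant has a simple zero by viewing
the local solution as a Cauchy transform. Differential equations for Cauchy
transforms were exploited, for a different purpose, in \cite{BBLS}.
\end{enumerate}

\section{Reduction to an ordinary differential equation}

\subsection{The parabolic system and its profiles}
As in \cite{LW} we put $\Psi=(Z,U,\Theta)=(\Delta W,W_t,\Theta)$. Then
\eqref{plate}--\eqref{bc} becomes
\begin{equation}\label{sys}
\Psi_t=\Delta F(\Psi),\quad\Psi|_{\partial\Omega}=0,\qquad
F(\Psi)=(U,\ \Theta-\sigma(Z),\ \Theta-U).
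\end{equation}
Conversely, $W$ is recovered from $Z$ by solving the Dirichlet problem. We have
$F'(\Psi)=A_1(\sigma'(Z))$, where
\begin{equation}\label{A}
A_\kappa(k)=\begin{bmatrix}0&1&0\\-k&0&\kappa^2\\0&-1&\kappa\end{bmatrix},\qquad
\det(\lambda-A_\kappa(k))=(\lambda^2+k+\kappa^2)(\lambda-\kappa)+\kappa^3 .
\end{equation}
For $k,\kappa>0$ all eigenvalues have positive real part, by the Routh--Hurwitz
criterion. Let $c=(0,c_1,c_2)$, $y\in\mR^d$ and $N=d/2$. The function
\begin{equation}\label{ss}
\Psi^*(t,y)=c\log(-t)+X(\rho),\qquad\rho=\frac{|y|^2}{-4t},\quad t<0,
\end{equation}
solves $\Psi_t=\Delta_yF(\Psi)$ if
\begin{equation}\label{prof}
\rho X'-c=\rho Y'+NY,\qquad Y=A_1(\sigma'(X_1))X'.
\end{equation}

\begin{definition}
A \emph{profile in dimension $d$} is a solution $X\in C^\infty([0,\infty);\mR^3)$
of \eqref{prof} such that $c_1\ne0$ and $X'=c/\rho+O(\rho^{-2})$ as
$\rho\to\infty$.
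\end{definition}

\begin{proposition}\label{prop}
Let Assumption 1 hold and let there be a profile in dimension $d$. Suppose that
either
\begin{itemize}
\item[(a)] $d=n$ and $\Gamma=\{x_0\}\subset\Omega$, or
\item[(b)] $d=1$, $\Omega$ is a ball about $0$, and
$\Gamma=\{|x|=r_0\}\subset\Omega$ with $r_0>0$.
\end{itemize}
Then some smooth solution of \eqref{plate}--\eqref{bc} blows up on $\Gamma$.
\end{proposition}

The proof uses three classical facts about systems
$v_t=A_1(k)\Delta v+\sum B_j\partial_jv+B_0v+f$, where $k$ is Lipschitz with values
in a compact subset of $(0,\infty)$ and the $B_j$ are bounded.
\begin{itemize}
\item[(F1)] If the $B_j$ are Lipschitz, the Cauchy problem on a finite time
interval has a fundamental matrix with Gaussian upper bounds
\cite[Chapter 9]{Fr}.
\item[(F2)] For $1<p<\infty$, the $L_p$ norms of $v_t$ and $\nabla^2v$ on a backward
cylinder are bounded by those of $v$ and $f$ on the doubled cylinder. For
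H\"older coefficients, local Schauder regularity holds, also up to a smooth
Dirichlet boundary \cite{So}.
\item[(F3)] The Dirichlet problem in $\Omega$ has maximal $L_p$-regularity on
finite intervals \cite{So,DHP}.
\end{itemize}

In this section the singular time is $0$, and $\varrho=(|y|^2-t)^{1/2}$. By
\eqref{prof}, the functions $X_1'$, $Y'$ and, inductively, all $X^{(j)}$ with
$j\ge2$ are $O(\rho^{-2})$. Hence $Z^*=X_1(\rho)$ is bounded, and
\begin{equation}\label{symb}
\Psi^*=c\log\varrho^2+O(1),\qquad
\varrho|\nabla\Psi^*|+\varrho^2(|\nabla^2\Psi^*|+|\Psi^*_t|)\le C.
\end{equation}
The matrix $A^*=F'(\Psi^*)$ has a limit $A^\infty$ as $\rho\to\infty$. Fix $p>n+2$.
For $\alpha\in(0,1)$ and functions on a given space-time region, set
\begin{align*}
|f|_{\mF}&=\sup_{s>0}s^{2-\alpha-(d+2)/p}|f|_{L_p(\{s<\varrho<2s\})},\\
|v|_{\mE}&=\sup\big(\varrho^{-\alpha}|v|+\varrho^{1-\alpha}|\nabla v|\big)
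+|v_t|_{\mF}+|\nabla^2v|_{\mF}.
\end{align*}

\subsection{Solvability of the linearized problem}
No initial condition is imposed in the next lemma.

\begin{lemma}\label{lem:model}
There are $\alpha\in(0,1)$ and a linear map $\cR^*:f\mapsto v$ such that
$v_t-\Delta(A^*v)=f$ in $(-1,0)\times\mR^d$ and
$|v|_{\mE(\{\varrho<1/2\})}\le C|f|_{\mF}$.
\end{lemma}

\begin{proof}
Let $\mathbb X$ be the space of continuous functions on $\mR^d$ with finite norm
$\sup|v|/(1+|y|)$. By (F1) the homogeneous equation has an evolution operator
$S(t,s)$ on $\mathbb X$ for $s<t<0$. Put $\cM v(y)=[S(-\frac14,-1)v](y/2)$. Scale
invariance gives $\cM^jv(y)=[S(-4^{-j},-1)v](2^{-j}y)$.

Let $C_0$ be the $L_1$ norm of the kernel of $e^{tA^\infty\Delta}$, which does not
depend on $t>0$. We claim that for each $t\in(-1,0)$
\[
\limsup_{|y|\to\infty}\ \sup_{|v|_{\mathbb X}\le1}\frac{|[S(t,-1)v](y)|}{|y|}\le C_0 .
\]
Indeed, let $|y_m|\to\infty$ and $|v_m|_{\mathbb X}\le1$. By (F1) and (F2), a
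subsequence of $|y_m|^{-1}[S(\cdot,-1)v_m](y_m+\cdot)$ converges locally uniformly
in $(-1,0)\times\mR^d$. The limit is bounded up to time $t$ and is a
distributional solution of $w_t=A^\infty\Delta w$. Its initial value is a local
weak-$*$ limit of modulus at most $1$. This proves the claim.

Multiplying $\cM^j$ from the left by a cutoff function gives a compact operator, by
(F2). If the cutoff equals $1$ on a large ball, the remainder has norm at most
$2C_02^{-j}$. So the essential spectral radius of $\cM$ is at most $1/2$. We may
therefore fix $\alpha\in(1-2/p,1)$ such that the circle $|\lambda|=2^{-\alpha}$
misses the spectrum. Let $\Pi_s$ and $\Pi_u$ be the spectral projections for its
interior and exterior.

In terms of $V_j=v(-4^{-j},2^{-j}\cdot)$, Duhamel's formula reads
$V_{j+1}=\cM V_j+G_j$. The rescaled force $4^{-j}f(4^{-j}t,2^{-j}y)$ has $L_p$ norm
at most $C2^{-j\alpha}|f|_\mF$ on $(-1,-\frac14)\times B$, for every unit ball $B$.
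So $|G_j|_{\mathbb X}\le C2^{-j\alpha}|f|_\mF$. The solution
\[
V_j=\sum_{0\le l<j}\cM^{j-1-l}\Pi_sG_l-\sum_{l\ge j}\cM^{j-1-l}\Pi_uG_l
\]
obeys the same bound. It defines $v$ with
$|v|\le C|t|^{(\alpha-1)/2}\varrho\,|f|_\mF$.

Consider a backward cylinder of radius $s/2$ based at a point where
$\varrho=s<1/2$. Since $(1-\alpha)p<2$, the $L_p$ mean of $v$ over it is at most
$Cs^\alpha|f|_\mF$. After rescaling to unit size, (F2) applies uniformly by
\eqref{symb}. Together with Sobolev's embedding it gives the assertion.
\end{proof}

\subsection{The nonlinear equation: proof of Proposition \ref{prop}}
Put $y=x-x_0$ in case (a). In case (b) put $y=|x|-r_0$ and work with radial
functions, so that $\Delta=\partial_y^2+\frac{n-1}{|x|}\partial_y$. Fix a small
$r>0$ and a cutoff $\chi(y)$, equal to $1$ for $|y|\le4r$ and to $0$ for
$|y|\ge5r$. Set
\[
\bar\Psi=\chi\Psi^*,\qquad f_0=\Delta F(\bar\Psi)-\bar\Psi_t,\qquad
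\cL v=v_t-\Delta(F'(\bar\Psi)v).
\]
By \eqref{symb}, $|f_0|\le C/\varrho$. We take norms on $(-T,0)\times\Omega$. Since
$\alpha<1$ and $p<\infty$,
\begin{equation}\label{small}
|\varrho^{-1}|_\mF\to0\quad\text{as }T\to0 .
\end{equation}

Choose further cutoffs: $\chi_0$ falls from $1$ to $0$ on $2r\le|y|\le3r$,
$\chi_1$ falls from $1$ to $0$ on $3r\le|y|\le4r$, and $\chi_2$ rises from $0$ to
$1$ on $r\le|y|\le2r$. Cut off $\bar\Psi$ inside $\{|y|<r\}$ so that it vanishes
near $\Gamma$. Let $\cR^o$ be the solution operator given by (F3) for the resulting
version of $\cL$, with zero data at $t=-1$. Extend $f$ by zero to $t<-T$ and put
\[
\cR_0f=\chi_1\cR^*(\chi_0f)+\chi_2\cR^o((1-\chi_0)f).
\]
Then $\cR_0:\mF\to\mE$ is bounded uniformly for small $T$, and $\cR_0f=0$ on
$\partial\Omega$. The difference $\cL\cR_0f-f$ consists of first order commutators
and, in case (b), of the first order part of $\Delta$. It is thus bounded pointwise
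by $C\varrho^{-1}|f|_\mF$. By \eqref{small} and a Neumann series, $\cL$ has a
uniformly bounded right inverse $\cR$, with zero boundary values, for small $T$.

Now $\Psi=\bar\Psi+v$ solves \eqref{sys} if
\[
v=\cR(f_0+\mathcal N(v)),\qquad
\mathcal N(v)=\Delta\big(F(\bar\Psi+v)-F(\bar\Psi)-F'(\bar\Psi)v\big).
\]
The map $\mathcal N$ involves only the bounded first component of $\bar\Psi$. By
\eqref{symb},
$|\mathcal N(v)-\mathcal N(\tilde v)|_\mF\le
C(|v|_\mE+|\tilde v|_\mE)|v-\tilde v|_\mE$
on the unit ball of $\mE$. By \eqref{small}, the contraction principle yields a
solution $v\in\mE$ for small $T$. By (F2) and bootstrapping, $\Psi$ is smooth on
$(-T,0)\times\overline\Omega$. We take $-T/2$ as the initial time.

Finally, $X_1$ is not constant. Otherwise $U^*$ would be radial and harmonic in
$y$, contradicting $X_2'\sim c_1/\rho$. Hence \eqref{blow} follows from \eqref{ss},
\eqref{symb} and $|v|+\varrho|\nabla v|\le C\varrho^\alpha$. \qed

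\subsection{Rescaling}
Given $\kappa,Z_1>0$, take $\kappa\rho$ as the new variable $\rho$, and multiply $X$
and $c$ by $Z_1^{-1}\operatorname{diag}(1,\kappa,1)$. Writing $z$ for the first
component of the new $X$, we turn \eqref{prof} into
\begin{equation}\label{profk}
\rho X'-c=\rho Y'+NY,\qquad Y=A_\kappa(k(z))X',\qquad k(z)=\kappa^2\sigma'(Z_1z).
\end{equation}
It remains to construct profiles for \eqref{profk}. Sections 4 and 5 are
independent of each other, and so is the notation introduced in them.

\section{Proof of Theorem \ref{th:1}}

We first find a law $k$ that admits a profile when $\kappa=0$. We then restore the
thermal coupling and approximate the law by polynomials.

\subsection{A shooting problem}
Take $N=1/2$, $Z_1=1$, $c=(0,\frac12,\sqrt\kappa\,\gamma)$ and $\rho=\eta^2$. With
$'=d/d\eta$, equation \eqref{profk} reads $(A_\kappa X')'=2\eta X'-4c$. We describe
the law by an increasing function $z=g(w)$, where $k(z)=1/g'(w)$. With $b=X_2'/2$
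and $\vartheta=X_3'$ the equation becomes
\begin{gather}
\label{mech}
w'=2(\eta-h)+\kappa^2\vartheta,\qquad h=b\eta^2-q,\qquad
b'=\eta z',\qquad q'=\eta^3z',\\
\label{therm}
\kappa\vartheta'=2\eta(\vartheta+z')-4\sqrt\kappa\,\gamma .
\end{gather}
The first two relations define $h$ and $q$. If $(b,q,\vartheta)(0)=0$, then
$X'(0)=0$. In that case $X$ is even in $\eta$, and so it is smooth in $\rho$.

Where $k$ equals a constant $k_0$, integration by parts shows that \eqref{profk} is
solved by
\begin{equation}\label{lin}
\partial_\rho X=\int_0^\infty e^{-s\rho}\big(1+sA_\kappa(k_0)\big)^{-1/2}c\,ds,
\qquad z(\infty)=0 .
\end{equation}
Since $A_0(k_0)$ has simple eigenvalues, this solution is continuous at $\kappa=0$.
It satisfies $\partial_\rho X=c/\rho+O(\rho^{-2})$ uniformly for small $\kappa\ge0$
and bounded $\gamma$. We use \eqref{lin} for $\eta\ge2$, and continue it towards
$\eta=0$.

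\subsection{Construction of the law}

\begin{lemma}\label{lem:law}
Let $\kappa=0$. There are $k_0>0$, functions $g_1,g_2\in C_c^\infty((-\infty,0))$,
and a smooth $g$ with $g'$ between two positive constants, such that:
\begin{enumerate}
\item $g(w)=w/k_0$ in a neighborhood of $[0,k_0/8]$, and the solution \eqref{lin}
has $0<z<1/8$ for $\eta\ge2$;
\item if this solution is continued by \eqref{mech} with the law
$g_\mu=g+\mu_1g_1+\mu_2g_2$, then the map $\mu\mapsto(b,q)(0)$ vanishes at $\mu=0$
and has an invertible derivative there.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a discontinuous law.} We have
\begin{equation}\label{weak}
(b-\eta z)'=-z,\quad(q-\eta^3z)'=-3\eta^2z,\quad
h=\eta^2(b-\eta z)-(q-\eta^3z).
\end{equation}
So \eqref{mech} also makes sense when $g$ has a jump. Across it $h$ is continuous,
while $b$ and $q$ jump by $\eta$ and $\eta^3$ times the jump of $z$. For large $H$
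and small $k_0$ consider
\[
g^0(w)=\begin{cases}0,&w\le0,\\ w/k_0,&0\le w\le k_0/4,\\
1/4,&k_0/4\le w<9/125,\\ 1/4+H,&w>9/125.\end{cases}
\]
We follow the solution in the direction of decreasing $\eta$.

In \eqref{lin} we have $z'<0$. As $k_0\to0$, we have $z\to1/(4\eta^2)$,
$b\to1/(2\eta)$ and $h\to\eta$, together with derivatives. Hence $w$ reaches $k_0/4$
near $\eta=1$. At that point $h-\eta=-k_0z'/2$ is positive and has negative
derivative. Afterwards $b>0$ and $q$ are constant, so $h-\eta$ is convex and stays
positive. In the limit $k_0\to0$ we obtain
\[
b=\tfrac12,\qquad q=-\tfrac12,\qquad h-\eta=\tfrac12(1-\eta)^2,\qquad
w=\tfrac13(1-\eta)^3 .
\]
The level $w=9/125$ is reached at $\eta=s:=2/5$. Beyond it,
\[
h-\eta=\tfrac12(1-\eta)^2-Hs(s^2-\eta^2).
\]
So $w$ returns transversally to this level at $\eta=s-\ell$, where
$H\ell\to(1-s)^2/(2s^2)=9/8$ as $H\to\infty$. After the two jumps we have, in this
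limit,
\[
b=\tfrac12+\tfrac98=\tfrac{13}8,\qquad
q=-\tfrac12+3s^2\cdot\tfrac98=\tfrac1{25}.
\]
On $[\frac15,\frac25]$ the function $h=\frac{13}8\eta^2-\frac1{25}$ satisfies
$0<h<\eta$, and
\[
\int_{1/5}^{2/5}2(\eta-h)\,d\eta=\frac{113}{1500}>\frac9{125}.
\]
Thus $w$ crosses $0$ transversally at some $\eta_0\in(\frac15,\frac25)$. There $z$
drops by $1/4$, and $q$ becomes $\frac1{25}-\frac14\eta_0^3>0$.

Fix first $H$ large and then $k_0$ small. At a point $\eta_1$ slightly below
$\eta_0$ we then have
\begin{equation}\label{open}
w(\eta_1)<0,\quad q(\eta_1)>0,\quad0<h(\eta_1)<\eta_1,\quad
w>w(\eta_1)\text{ on }(\eta_1,\infty).
\end{equation}
Approximate $g^0$, locally boundedly and pointwise off the jump, by smooth $g$ with
$g'>0$ that satisfy (1). The jump is crossed transversally, so by \eqref{weak} the
functions $w$ converge in $C^1[\eta_1,2]$, and the values $q(\eta_1)$ converge too.
Hence \eqref{open} holds for some such $g$.

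\emph{Step 2: reaching the origin.} By \eqref{open}, the values of $g$ below
$w(\eta_1)$ have not been used so far, and $0<q(\eta_1)<\eta_1^2b(\eta_1)$. We can
therefore extend $z$ to $[0,\eta_1]$ as a smooth function of $\eta^2$, with
$dz/d(\eta^2)>0$, in such a way that
\[
\int_0^{\eta_1}sz'(s)\,ds=b(\eta_1),\qquad\int_0^{\eta_1}s^3z'(s)\,ds=q(\eta_1).
\]
Define $b,q,h,w$ on $[0,\eta_1]$ by \eqref{mech}. Then $b(0)=q(0)=0$. The function
\[
\frac h\eta=\int_0^\eta s\,\frac{\eta^2-s^2}{\eta}\,z'(s)\,ds
\]
is smooth in $\eta^2$ and increases from $0$ to $h(\eta_1)/\eta_1<1$. Hence
$dw/d(\eta^2)=1-h/\eta>0$. So $g(w(\eta)):=z(\eta)$ redefines $g$ on
$[w(0),w(\eta_1)]$ as a smooth function with positive derivative. Outside the range
of $w$ we extend $g$ as required.

\emph{Step 3: nondegeneracy.} Vary $g$ in a direction
$\dot g\in C_c^\infty((w(0),w(\eta_1)))$. The variation of the solution vanishes for
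$\eta\ge\eta_1$. By \eqref{weak},
\[
\dot z=g'(w)\dot w+\dot g(w),\qquad
\dot w'=-2\int_\eta^{\eta_1}(\eta^2-3s^2)\dot z\,ds,\qquad
(\dot b,\dot q)(0)=\int_0^{\eta_1}(1,3s^2)\dot z\,ds .
\]
The first two relations form a Volterra equation of the second kind, so
$\dot g\circ w\mapsto\dot z$ is an automorphism of $L_2(0,\eta_1)$. The functions
$\dot g\circ w$ are dense in that space. Hence $\dot g\mapsto(\dot b,\dot q)(0)$ is
onto $\mR^2$, which provides $g_1$ and $g_2$.
\end{proof}

\subsection{Restoring the temperature}
Let $\kappa>0$ be small, $\gamma$ bounded, and $\mu$ in a small closed disc $D$
about $0$. Solving \eqref{therm} from $\eta=2$ gives
\[
\vartheta(\eta)=e^{(\eta^2-4)/\kappa}\vartheta(2)
+\frac1\kappa\int_\eta^2e^{(\eta^2-s^2)/\kappa}
\big(4\sqrt\kappa\,\gamma-2sz'(s)\big)ds .
\]
Therefore
$|\vartheta(\eta)|\le|\vartheta(2)|+2\sqrt\pi|\gamma|+\sup_{[\eta,2]}|z'|$. Since
$z'=g_\mu'(w)(2\eta-2h+\kappa^2\vartheta)$, Gronwall's inequality bounds all unknowns
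on $[0,2]$ uniformly in $\kappa$. It also shows that $(w,b,q)$ converges in $C^1$,
as $\kappa\to0$, to the solution in Lemma \ref{lem:law}. Moreover,
\[
|\vartheta(0)-2\sqrt\pi\,\gamma|\le C+o(1),
\]
with $C$ independent of $\gamma$. Fix $\gamma_0>C$. For small $\kappa$, the map
\[
\Lambda(\mu,\gamma)=(b,q,\vartheta)(0)
\]
then has no zero on the boundary of $D\times[-\gamma_0,\gamma_0]$, and its Brouwer
degree is $\pm1$.

\subsection{Polynomial laws and completion of the proof}
Add a constant to $g$ and $z$, so that all values of $z$ above lie well inside a
compact interval $I\subset(0,\infty)$. Fix $\kappa$ so small that, in addition,
$\kappa^{-2}(g_\mu^{-1})'(s)>1+3as^2$ on $I\times D$. By Weierstrass' theorem there
are polynomials $\pi_0$ for which
\[
k_\mu(s)=\kappa^2\big(1+a\phi_\mu'(s)\big),\qquad
\phi_\mu(s)=s^3+\int_0^st^4\pi_0(t^2,\mu)^2dt,
\]
is arbitrarily close to $(g_\mu^{-1})'$ in $C^1(I)$, uniformly in $\mu$.

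It remains to check that $\Lambda$ depends continuously on the law. Write
$A=A_\kappa(k(z))$ and note that $Ac$ is a constant vector. For $V=Y-Ac/\rho$,
equation \eqref{profk} reads
\[
\partial_\rho V=A^{-1}V-\frac N\rho V+\frac{1-N}{\rho^2}Ac,\qquad
z=z(\infty)-\int_\rho^\infty(A^{-1}V)_1\,d\rho .
\]
Freeze $A^{-1}$ at $z(\infty)$, where its spectrum lies in the open right
half-plane, and apply Duhamel's formula from $\rho=\infty$. For large $\rho_0$ this
is a contraction on a ball for the norm
$\sup_{\rho\ge\rho_0}(\rho^2|V|+\rho^{1/2}|z-z(\infty)|)$, locally uniformly in
$k\in C^1(I)$ and $c$. So the solution with prescribed $z(\infty)$ and
$\partial_\rho X=c/\rho+O(\rho^{-2})$ exists, is unique, and depends continuously on
$(k,c)$. The same is then true of its continuation to $\eta=0$.

Hence the degree of $\Lambda$ is unchanged for a good approximation, and $\Lambda$
has a zero $(\mu,\gamma)$. For $\phi=\phi_\mu$ this is a profile in dimension one.
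Proposition \ref{prop}(b) completes the proof. \qed

\section{Proof of Theorem \ref{th:2}}

Let $N=n/2$, $\delta=N^{-1/2}$ and $L=\log(1/\delta)$. Choose
$Z_1=(3a\kappa^2)^{-1/2}$ and $\rho=N\xi$. For $\phi(s)=s^3$, equation \eqref{profk}
becomes
\begin{equation}\label{P}
\delta^2\xi\partial_\xi Y=(\xi A^{-1}-1)Y-c,\qquad
\partial_\xi z=(A^{-1}Y)_1,\qquad A=A_\kappa(z^2+\kappa^2).
\end{equation}
We shall solve it for small $\delta$, with $z$ near $1$ and $\kappa$ small. The
turning points are the points where $\xi$ is an eigenvalue of $A$. Two of them lie
near $\pm i$, and there \eqref{P} reduces to a scalar equation. We study that
equation first.

\subsection{The equation at a complex turning point}
Let $\mH$ be the open upper half-plane. We use the following results of Nevanlinna
and Hamburger \cite[Sections 3.1--3.2]{Ak}. Suppose $y$ is holomorphic in $\mH$,
$\Im y\le0$, and $y(it)=O(1/t)$ as $t\to\infty$. Then $y$ is the Cauchy transform
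$\int(\zeta-t)^{-1}dm(t)$ of a finite measure $m\ge0$. If moreover
$y\sim\sum_{j\ge0}m_j\zeta^{-j-1}$ along $i\mR_+$ with real $m_j$, then all moments
of $m$ exist and equal $m_j$.

\begin{lemma}\label{lem:inner}
There are $\beta_*\in(0,\sqrt3]$, $R_0>0$ and a holomorphic solution $y_*$ of
\begin{equation}\label{abel}
(1-y)y'+\zeta y=\beta
\end{equation}
on $\{\Re\zeta>R_0\}$, with $\beta=\beta_*$, such that
$y_*=\beta_*/\zeta+O(|\zeta|^{-3})$ and $y_*'=O(|\zeta|^{-2})$. Moreover, for
$R>R_0$,
\[
I_*:=\int_{R-i\infty}^{R+i\infty}E_*\,d\zeta\neq0,\qquad
E_*(\zeta):=\exp\int_R^\zeta\frac{s\,ds}{1-y_*(s)} .
\]
\end{lemma}

The integral converges because $|E_*(R+it)|\le C_Re^{-t^2/4}$.

\begin{proof}
\emph{Step 1: a solution near infinity.} Let $|\beta|\le2$, $\zeta=i\sqrt{2s}$ and
$v=y-\beta/\zeta$. For $|\theta|\le5\pi/6$, equation \eqref{abel} on the half-plane
$\Re(se^{-i\theta})>R_1$ follows from
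\[
v(s)=\int_0^{\infty e^{i\theta/2}}e^{-t}
\Big(\frac\beta{\zeta^3}-\frac{yv}{1-y}\Big)(s+t)\,dt .
\]
For large $R_1$ this is a contraction on a ball for the norm $\sup|\zeta^3v|$. The
solutions for nearby $\theta$ agree, by uniqueness. We obtain a solution
$y_\beta=\beta/\zeta+O(|\beta||\zeta|^{-3})$, analytic in $\beta$, on
\[
\Sigma=\{|\zeta|>R_0,\ -\pi/8<\arg\zeta<9\pi/8\}.
\]
Iterating $y=(\beta-(1-y)y')/\zeta$ and using Cauchy's estimates gives
$y_\beta\sim\sum m_j\zeta^{-j-1}$, where
\[
m_0=\beta,\quad m_1=0,\quad
m_j=(j-1)\Big(m_{j-2}-\frac12\sum_{l+l'=j-3}m_lm_{l'}\Big).
\]
In particular $m_2=\beta$, $m_3=-\beta^2$ and $m_4=3\beta$. By induction,
$(-1)^jm_j\ge0$ when $\beta>0$.

\emph{Step 2: the value $\beta_*$.} Let $\mathcal B$ be the set of $\beta\in(0,2)$ for
which $y_\beta$ continues holomorphically to a neighborhood of $\overline\mH$, with
$\Im y_\beta<0$ on $\overline\mH$. A solution that avoids the value $1$ on a real
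interval is either real on all of it or nowhere real on it. Hence $\mathcal B$ is
open, by continuous dependence on a large half-disc and the maximum principle for
$\Im y_\beta$.

The same argument shows that $\mathcal B$ contains all small $\beta>0$. Indeed,
$y_\beta/\beta$ tends to the entire solution of $y'+\zeta y=1$ which in $\mH$ is the
Cauchy transform of the standard Gaussian. On the other hand, for
$\beta\in\mathcal B$ the $m_j$ are moments of a positive measure. So
$m_3^2\le m_2m_4$, that is, $\beta\le\sqrt3$. Let $(0,\beta_*)$ be the first
component of $\mathcal B$. Then $\beta_*\notin\mathcal B$.

By normality, $y_*:=y_{\beta_*}$ continues to $\mH$ as the Cauchy transform of a
measure $m\ge0$. We claim that $y_*$ is real on $(R_0,\infty)$. Suppose not. Then
$\Im y_*<0$ there, so $\operatorname{supp}m$ is unbounded above. Since all odd
moments are nonpositive, it is also unbounded below. Hence $\Im y_*<0$ on
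$(-\infty,-R_0)$ as well.

For $0<\beta<\beta_*$ and real $t$ put $f=-(1-\Re y_\beta)\Im y_\beta$. By
\eqref{abel}, $f'=t\Im y_\beta$. So on $[-2R_0,2R_0]$ the function $f$ is at least
$\min f(\pm2R_0)$, which stays away from zero as $\beta\uparrow\beta_*$. On this
interval $y_\beta$ is uniformly bounded, by Gronwall's inequality applied to
$((1-y)^2)'=2(ty-\beta)$. Hence $\Im y_\beta$ is bounded away from zero there. By the
local existence theorem, the $y_\beta$ extend with uniform bounds to a fixed complex
neighborhood of the interval. This gives $\beta_*\in\mathcal B$, a contradiction.

Schwarz reflection now extends $y_*$ to $\mathbb C\setminus(-\infty,R_0]$, with the
stated asymptotics.

\emph{Step 3: $I_*\neq0$.} Put $G=\zeta-\beta_*/y_*$, so that $G\sim1/\zeta$. By the
Cauchy--Schwarz inequality, $\Im G\le0$ in $\mH$. Thus $G$ is the Cauchy transform of
a probability measure, and $|G|\le1/\Im\zeta$. Enlarge $R_0$ so that $y_*,G>0$ on
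$(R_0,\infty)$.

The flow $\partial_s\zeta_s=-G(\zeta_s)$, $\zeta_0=\zeta\in\mH$, exists for all
$s\ge0$. Along it $\Im\zeta_s$ increases, and $|\zeta_s-\zeta|\le s/\Im\zeta$. Define
\[
\Phi(\zeta)=\int_0^\infty\frac{e^{-s}}{y_*(\zeta_s)}\,ds .
\]
Then $G\Phi'+\Phi=1/y_*$, and
\begin{equation}\label{pick}
\beta_*\Im\Phi(\zeta)\ge e^{-s}\Im\zeta_s\qquad\text{for all }s\ge0 .
\end{equation}
Using \eqref{abel} one finds $(y_*G\Phi E_*)'=E_*$. Since $\Phi$ grows at most
linearly on vertical lines,
\[
y_*G\Phi E_*=\int_{R+i\infty}^\zeta E_*\,d\zeta .
\]

Assume $I_*=0$. Then the right-hand side is real on $(R_0,\infty)$, and so is $\Phi$.
By \eqref{pick} and Stieltjes inversion, $\zeta-\zeta_s$ is the Cauchy transform of a
measure $m^s\ge0$ supported in $(-\infty,R_0]$. Let $x>x_1:=R_0+1$, and let $s$ be the
time at which the real trajectory starting at $x$ reaches $x_1$. Then
\[
\frac{G(x_1)}{G(x)}=\frac{\partial\zeta_s}{\partial\zeta}(x)
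=1+\int\frac{dm^s(t)}{(x-t)^2}\le1+\frac{x-x_1}{x-R_0}\le2 .
\]
This fails for large $x$, because $G(x)\to0$.
\end{proof}

\subsection{A linear auxiliary problem}
Let $\mathcal O$ be the space of functions that are continuous on
$\{\Re u\ge0\}\setminus\{0\}$ and holomorphic in its interior, with the topology of
locally uniform convergence.

\begin{lemma}\label{lem:aux}
Let $\nu=i$ or $0<\nu\le1$, let $l\in\{0,1\}$, and let $q,f\in\mathcal O$ satisfy
\[
|q-(u/\nu-1)|\le\tfrac14|u/\nu-1|+C_0\delta,\qquad|f|\le|1+u|^{-l}.
\]
Put $E(u)=\exp(-\delta^{-2}\int_\nu^uq\,ds/s)$. Then
\begin{equation}\label{gauss}
|E(\nu w)|\le\exp\Big(-\frac{3(w-1-\log w)}{4\delta^2}
+\frac{C_0|\log w|}\delta\Big),\qquad w>0 .
\end{equation}
If $\delta\le\delta(C_0)$ and $\int_0^{\nu\infty}fE\,du/u=0$, then
$V=\delta^{-2}E^{-1}\int_0^ufE\,ds/s$ solves $\delta^2uV'=qV+f$, and
\[
|V|\le\frac{C(C_0)}{|1+u|^l\,(|u/\nu-1|+\delta)} .
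\]
\end{lemma}

\begin{proof}
Estimate \eqref{gauss} follows by integration. Multiplying $V$ and $f$ by $1+u$ adds
$\delta^2u/(1+u)$ to $q$, so we may assume $l=0$. Put $w=u/\nu$ and $r=|w-1|$. By
\eqref{gauss}, $|V(\nu)|\le C/\delta$. By Gronwall's inequality, $|V|\le C_K/\delta$
on $\{r\le K\delta\}$ for any fixed $K$.

Outside this disc we follow the curves $\dot w=w(\bar w-1)/r$. They do not leave
$\{\Re u\ge0\}$, since the real $w$-axis is invariant and $\Re\dot w>0$ on the
imaginary $w$-axis. Along them $|\dot r|\le1+r$ and
$\delta^2\frac d{dt}|V|\ge(\frac34r-C_0\delta)|V|-1$. Hence, for large $K$ and
$r\ge K\delta$,
\[
\delta^2\frac d{dt}(r|V|)\ge r\big(\tfrac12r|V|-1\big).
\]
Suppose that $r|V|>\max(4,KC_K)$ at some point. Then the curve from that point never
meets the disc, and $r|V|\to\infty$ along it.

Now $\frac d{dt}(w-\log w)=r$ is real and at least $K\delta$. So either $w\to0$, or
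$\Re w\to+\infty$ with $\Im w$ bounded. In the first case, radial integration shows
that $V$ stays bounded. In the second case, the hypothesis on $f$ and Cauchy's
theorem give $V=-\delta^{-2}E^{-1}\int_u^{u+\nu\infty}fE\,ds/s$. Since
$\Re(q/w)\ge1/2$ on this ray, $r|V|$ stays bounded. Both cases are contradictory.
\end{proof}

\subsection{Diagonalization and choice of parameters}
For $(z,\kappa)$ near $(1,0)$ the eigenvalues of $A$ are simple and analytic. By
\eqref{A}, with $\varsigma=(z^2+2\kappa^2)^{1/2}$,
\[
\lambda_\pm=\pm i\varsigma+\frac{\kappa^3}{2\varsigma^2}+O(\kappa^4),\qquad
\lambda_0=\kappa(1+O(\kappa^2)).
\]
As eigenvectors we take
\[
r_\pm=\Big(1,\lambda_\pm,\frac{\lambda_\pm}{\kappa-\lambda_\pm}\Big),\qquad
r_0=\Big(\frac\kappa{\lambda_0}-1,\ \kappa-\lambda_0,\ 1\Big)=e_3+O(\kappa^2),
\]
and we let $\ell_\pm,\ell_0$ be the dual basis. Put
$g(z)=\partial_z\lambda_+/\lambda_+$. Then
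\begin{equation}\label{phase}
g(1)=1+O(\kappa^2),\qquad\arg g(1)=\tfrac32\kappa^3+O(\kappa^4).
\end{equation}

Let the complex parameter $b$ range over the disc
\[
D=\{|b-b_0|\le\beta_*^2\delta L\},\qquad b_0=\beta_*+2i\beta_*^2\delta L .
\]
On $D$, $\arg b$ is positive and of order $\delta L$. By \eqref{phase}, the equation
$b=\beta g(1)$ therefore determines real numbers $\beta=\beta_*+O(\kappa^2)$ and
$\kappa\asymp(\delta L)^{1/3}$, continuously in $b$. This is the point where thermal
damping is used: it supplies a phase of the right sign.

For real $\gamma$ with $|\gamma|\le\delta^2L^2$ set
\[
c=2\delta\beta\Im r_+(1)+\gamma e_3 .
\]
This vector is real, its first component is zero, and its second is not. When
$\gamma=0$ we have $g\,\ell_+c=-i\delta b/z^2$ and $\ell_0c=0$, both for $\kappa=0$
and for $z=1$. By analyticity it follows that, for $z=1+O(\delta L)$,
\begin{equation}\label{cj}
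g\,\ell_+c=-i\delta\big(b-2\beta_*(z-1)+O(\delta)\big),\qquad
\ell_0c=\gamma+O(\delta^2L).
\end{equation}

The vector $Ac$ does not depend on $z$. We write
\[
Y=\frac{Ac}{1+\xi}+\sum_jY_jr_j(z),\qquad
P=\sum_j\frac{(r_j)_1}{\lambda_j}Y_j
=\frac{Y_+}{\lambda_+}+\frac{Y_-}{\lambda_-}+O(\kappa)Y_0 .
\]
Then \eqref{P} is equivalent to
\begin{gather}\label{diag}
\partial_\xi z=P,\qquad
\delta^2\xi\partial_\xi Y_j=(\xi/\lambda_j-1)Y_j-s_j,\quad j\in\{+,-,0\},\\
\notag
s_j=\Big(\frac{1+\lambda_j}{1+\xi}-\frac{\delta^2\xi\lambda_j}{(1+\xi)^2}\Big)\ell_jc
+\delta^2\xi P\sum_k(\ell_j\partial_zr_k)Y_k .
\end{gather}

\subsection{Change of variable and supporting estimates}
The turning points move with $z$, so we pass to a variable $u$ in which they are
almost fixed. Let $R$ be a large constant. Put
\[
\xi=z\,\Xi(u),\qquad\Xi(u)=u\,\frac{p_1u+p_2}{u+1},\qquad
\zeta=R+\frac{u-i}\delta .
\]
Here the real numbers $p_1,p_2=1+O(\kappa^2)$ are determined by
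$\Xi(i)=\lambda_+(1)+R\delta$. On $\{\Re u\ge0\}$, both $\Xi/u$ and $\Xi'$ are
$1+O(\kappa^2)$. We look for
\[
Y_+=\chi y,\qquad y=y_*(\zeta)+v(u),\qquad\chi=\frac{1+i}{1+u},\qquad
Y_-(u)=\overline{Y_+(\bar u)} .
\]
Set
\[
J=\frac{\Xi}{u\Xi'}(1-\Xi P),\qquad w=\frac\xi{\lambda_+(z)} .
\]
With $'=d/du$ and an auxiliary multiplier $\mu\in\mathbb C$, consider the system
\begin{align}
\label{e1}z'&=\xi P/(Ju),\\
\label{e2}\delta^2JuY_0'&=(\xi/\lambda_0-1)Y_0-s_0,\\
\label{e3}\delta^2JuY_+'&=(w-1)Y_+-s_++i\delta\mu\chi .
\end{align}
Equation \eqref{e1} implies $u\xi'/\xi=1/J$, that is,
$\xi\partial_\xi=Ju\partial_u$. So for $\mu=0$ this system is \eqref{diag}.

Let $\omega(u)=\delta\,|u-i+R\delta|^{-1}|u+i+R\delta|^{-1}$, so that
$|1+u|\,\omega\le2/R$. Let $\cK$ be the set of tuples
$(z,v,Y_0,\gamma,b)\in\mathcal O^3\times\mR\times D$ such that $z$ and $Y_0$ are real
on $(0,\infty)$, $z(+\infty)=1$, and
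\begin{gather*}
|z'|\le C_1\omega,\qquad|\zeta v|\le\delta^{1/6},\qquad
|1+u|^2|Y_0|\le\delta L^2,\\
|uv'|+|uY_0'|\le\delta^{-2},\qquad|\gamma|\le\delta^2L^2 .
\end{gather*}
This set is convex and compact. On $\cK$, integration along horizontal rays gives
\begin{equation}\label{z}
z=1+O(\delta L)\ \text{ everywhere},\qquad z=1+O(\delta)\ \text{ for }|u|\le1/2 .
\end{equation}

Take $R>R_0+1$ so large that $|\zeta y_*|\le2$ for $\Re\zeta\ge R$. For small $\delta$
we then have $|Y_\pm|+|P|\le C_2\omega$, with an absolute constant $C_2$. We fix
$C_1=2C_2$, and then fix $R$ so large that $|J-1|\le1/10$. From now on $\delta$ is
small, and all estimates are uniform on $\cK$.

The function $\lambda_+(z)/z-i$ and its derivative are $O(\kappa^2)$. Together with
\eqref{z} and the definition of $s_j$, this gives
\begin{equation}\label{ws}
w-1=-i\delta\zeta(1+O(\kappa)),\qquad
s_j=\frac{1+\lambda_j}{1+\xi}\,\ell_jc+O\Big(\frac{\delta^2}{|1+u|}\Big).
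\end{equation}
Finally,
\begin{equation}\label{Q}
Q:=-iJu=1-y+O(\kappa+\delta|\zeta|).
\end{equation}
For $|u-i|\le1$ this holds because $Y_-=O(\delta)$ there. For $|u-i|\ge1$ it is
trivial, since $|u-i|\le\delta|\zeta|$.

\subsection{The fixed point argument}
We define a map $(z,v,Y_0,\gamma,b)\mapsto(\hat z,\hat v,\hat Y_0,\hat\gamma,\hat b)$
on $\cK$. All coefficients are evaluated at the given tuple.

\emph{The first component.} Let $\hat z'=\xi P/(Ju)$ and $\hat z(+\infty)=1$. Then
$|\hat z'|\le C_1\omega$.

\emph{The thermal mode.} By \eqref{cj} and \eqref{ws}, $s_0=(\gamma+h_0)/(1+u)$ with
$h_0=O(\delta^2L)$. We solve
\[
\delta^2Ju\hat Y_0'=(\xi/\lambda_0-1)\hat Y_0-\frac{\hat\gamma+h_0}{1+u}.
\]
Let $\nu>0$ be defined by $\Xi(\nu)=\lambda_0(1)$, so that $\nu\sim\kappa$. By
\eqref{z},
\[
\xi/\lambda_0-1=(u/\nu-1)(1+O(\kappa))+O(\delta).
\]
So Lemma \ref{lem:aux} applies with $l=1$. On the positive axis $E/J>0$ and $h_0$ is
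real. The solvability condition therefore determines a real
$\hat\gamma=O(\delta^2L)$, and the lemma gives $|1+u|^2|\hat Y_0|\le C\delta L$.

\emph{The oscillatory mode.} Divide \eqref{e3} by $i\delta\chi$. By \eqref{cj} and
\eqref{ws}, it takes the form $Q\partial_\zeta y=\beta_*+\mu-\zeta y+h$. Here
$h=O(\kappa)$ contains neither $\mu$ nor derivatives of the unknowns. Subtracting
\eqref{abel}, we see that \eqref{e3} is the equation
\begin{equation}\label{v}
Q\partial_\zeta\hat v=-(\zeta-\partial_\zeta y_*)\hat v+\mu+h_1,\qquad
h_1=h+(1-y-Q)\partial_\zeta y_*,
\end{equation}
with $\hat v=v$. By \eqref{Q}, $h_1=O(\kappa)$.

We solve \eqref{v} for $(\hat v,\mu)$ by Lemma \ref{lem:aux}, with $\nu=i$, $l=0$,
$q=-i\delta(\zeta-\partial_\zeta y_*)/J$ and $f=i\delta(\mu+h_1)/J$. The solvability
condition is
\[
\int_{u\in i\mR_+}(\mu+h_1)\frac EQ\,d\zeta=0,\qquad
E=\exp\int_R^\zeta\frac{\zeta-\partial_\zeta y_*}Q\,d\zeta .
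\]
By \eqref{gauss}, $\int|E/Q|\,|d\zeta|\le C$, with uniformly small tails. By
\eqref{Q}, $E/Q\to E_*/(1-y_*(R))$ locally uniformly in $\zeta$ as $\delta\to0$. Hence
\[
\int\frac EQ\,d\zeta\to\frac{I_*}{1-y_*(R)}\neq0 .
\]
So the condition determines $\mu=O(\kappa)$, and the lemma gives
$|\zeta\hat v|\le C\kappa$. Finally, let $\hat b$ be the point of $D$ nearest to
$b+\mu$.

The required bounds for $u\hat v'$ and $u\hat Y_0'$ follow from the equations. Thus
the map takes $\cK$ into itself. It is continuous by the explicit formulas and
dominated convergence. The Schauder--Tychonoff theorem gives a fixed point, and this
fixed point solves \eqref{e1}--\eqref{e3}.

\subsection{Vanishing of the multiplier and completion of the proof}
We first compute $z(i)$. For $u=i+s$ with $0\le s\le1$ we have $\zeta=R+s/\delta$,
and \eqref{e1} gives
\[
z'=-\frac{i\beta_*}\zeta\big(1+O(\delta^{1/6}+s+\zeta^{-1})\big)+O(\delta).
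\]
The range $s\ge1$ contributes $O(\delta)$ to the integral of $z'$. Therefore
\begin{equation}\label{zi}
z(i)=1+i\beta_*\delta L+O(\delta).
\end{equation}

Next consider the segment $\zeta=R+it$, $|t|\le L$. On it we use the more accurate
variables
\[
\tilde\zeta=i(w-1)/\delta,\qquad\tilde y=g(z)Y_+ .
\]
They satisfy $\tilde\zeta=\zeta+O(\kappa L)$, $d\tilde\zeta/d\zeta=1+O(\kappa)$ and
$\tilde y=y_*(\zeta)+O(\delta^{1/6})$. Since $g\xi P=w\tilde y+O(\delta)$, we have
\[
\xi\partial_\xi\tilde\zeta=\frac i\delta\,w(1-g\xi P)
=\frac i\delta\big(1-\tilde y+O(\delta|\zeta|)\big).
\]
On the segment, $z-z(i)$, $\chi-1$ and $\frac{1+\lambda_+}{1+\xi}-1$ are all
$O(\delta|\zeta|)$. So \eqref{e3}, \eqref{cj} and \eqref{ws} give
\begin{gather*}
\delta^2\xi\partial_\xi\tilde y
=i\delta\big(B-\tilde\zeta\tilde y+O(\delta|\zeta|)\big),\\
B:=b+g(1)\mu-2\beta_*(z(i)-1).
\end{gather*}
As $\tilde\zeta\tilde y$ is bounded, division yields
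\[
(1-\tilde y)\frac{d\tilde y}{d\tilde\zeta}+\tilde\zeta\tilde y=B+O(\delta|\zeta|).
\]

Put $\hat y=\frac12(\tilde y+y_*(\tilde\zeta))$ and
$\psi=(1-\hat y)(\tilde y-y_*(\tilde\zeta))$. Subtracting \eqref{abel}, we obtain
\[
\frac d{d\tilde\zeta}(\psi\tilde E)=\big(B-\beta_*+O(\delta|\zeta|)\big)\tilde E,
\qquad\tilde E=\exp\int\frac{\tilde\zeta\,d\tilde\zeta}{1-\hat y},
\]
where the last integral starts at $t=0$. Uniformly on the segment,
$\tilde E=E_*(\zeta)(1+o(1))$. Integrate over the segment. The boundary terms are
$O(e^{-L^2/4})=O(\delta)$, and so
\[
(B-\beta_*)(I_*+o(1))=O(\delta).
\]
By Lemma \ref{lem:inner} and \eqref{zi}, this means $g(1)\mu=b_0-b+O(\delta)$. Hence
$b+\mu=b_0+O(\delta)$. This point lies in $D$, whose radius is $\beta_*^2\delta L$.
Therefore $b=\hat b=b+\mu$, that is, $\mu=0$.

Now restrict to $u>0$. There $\xi\asymp u$ and $u\xi'/\xi=1/J>0$. So we have a real,
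bounded solution $(z,Y)$ of \eqref{P} on $0<\xi<\infty$. Define $X$ by
$\partial_\xi X=A^{-1}Y$ and $X_1=z$. Since $Y_j=O(\xi^{-2})$, we have
$\partial_\xi X=c/\xi+O(\xi^{-2})$.

Because $Y$ is bounded at the origin, \eqref{P} gives
\[
Y=-c+N\xi\int_0^1s^N(\partial_\xi X)(s\xi)\,ds,\qquad
\partial_\xi Y=N\partial_\xi X-N^2\int_0^1s^N(\partial_\xi X)(s\xi)\,ds .
\]
By induction, $X\in C^\infty([0,\infty))$. Thus there is a profile in dimension $n$
whenever $\delta=(2/n)^{1/2}$ is small enough, and this threshold does not depend on
$a$. Proposition \ref{prop}(a) completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ak} N. I. Akhiezer, \emph{The Classical Moment Problem and Some Related
Questions in Analysis}, Oliver \& Boyd, 1965.

\bibitem{BBLS} S. T. Belinschi, M. Bo\.zejko, F. Lehner and R. Speicher, \emph{The
normal distribution is $\boxplus$-infinitely divisible}, Adv. Math. \textbf{226}
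(2011), 3677--3698.

\bibitem{BK} J. Bricmont and A. Kupiainen, \emph{Universality in blow-up for
nonlinear heat equations}, Nonlinearity \textbf{7} (1994), 539--575.

\bibitem{DH} C. M. Dafermos and L. Hsiao, \emph{Development of singularities in
solutions of the equations of nonlinear thermoelasticity}, Quart. Appl. Math.
\textbf{44} (1986), 463--474.

\bibitem{DF} J. Dahne and J.-L. Figueras, \emph{Self-similar singular solutions to
the nonlinear Schr\"odinger and the complex Ginzburg--Landau equations}, preprint,
2024.

\bibitem{DHP} R. Denk, M. Hieber and J. Pr\"uss, \emph{$\mathcal R$-boundedness,
Fourier multipliers and problems of elliptic and parabolic type}, Mem. Amer. Math.
Soc. \textbf{166} (2003), no. 788.

\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type},
Prentice-Hall, 1964.

\bibitem{KS} M. D. Kruskal and H. Segur, \emph{Asymptotics beyond all orders in a
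model of crystal growth}, Stud. Appl. Math. \textbf{85} (1991), 129--181.

\bibitem{LMS} I. Lasiecka, S. Maad and A. Sasane, \emph{Existence and exponential
decay of solutions to a quasilinear thermoelastic plate system}, NoDEA Nonlinear
Differential Equations Appl. \textbf{15} (2008), 689--715.

\bibitem{LPW} I. Lasiecka, M. Pokojovy and X. Wan, \emph{Global existence and
exponential stability for a nonlinear thermoelastic Kirchhoff--Love plate},
Nonlinear Anal. Real World Appl. \textbf{38} (2017), 184--221.

\bibitem{LW} I. Lasiecka and M. Wilke, \emph{Maximal regularity and global existence
of solutions to a quasilinear thermoelastic plate system}, Discrete Contin. Dyn.
Syst. \textbf{33} (2013), 5189--5202; arXiv:1211.3271.

\bibitem{Mo} C. Mooney, \emph{Finite time blowup for parabolic systems in two
dimensions}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 1039--1055.

\bibitem{PS} P. Plech\'a\v c and V. \v Sver\'ak, \emph{On self-similar singular
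solutions of the complex Ginzburg--Landau equation}, Comm. Pure Appl. Math.
\textbf{54} (2001), 1215--1242.

\bibitem{RU} R. Racke and Y. Ueda, \emph{Nonlinear thermoelastic plate equations --
global existence and decay rates for the Cauchy problem}, J. Differential Equations
\textbf{263} (2017), 8138--8177.

\bibitem{So} V. A. Solonnikov, \emph{On boundary value problems for linear parabolic
systems of differential equations of general form}, Trudy Mat. Inst. Steklov.
\textbf{83} (1965), 3--163.

\bibitem{SJ} J. Star\'a and O. John, \emph{Some (new) counterexamples of parabolic
systems}, Comment. Math. Univ. Carolin. \textbf{36} (1995), 503--510.

\end{thebibliography}
\end{document}
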